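# Sharp radius bounds and nonlinear scalar hair for charged reflecting stars

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study static massive charged scalar fields outside spherical reflecting stars, keeping their full backreaction on the metric and the Maxwell field. For Neumann and Dirichlet surfaces, we prove that a star whose hair has $n$ nodes is strictly smaller than the $n$th resonant radius of a linear problem on the Reissner–Nordström background with the same ADM mass and total charge. We construct nonlinear solutions that approach every one of these bounds. An explicit form of the bound strengthens the known one even in the probe limit. We also prove that every charged star, however large, supports infinitely many strongly gravitating hairy solutions. So no upper bound holds in terms of the mass and charge of the star alone.

## I. Introduction

Static spherical black holes cannot support a minimally coupled massive scalar field, whether it is neutral [1] or charged [2]. Hod found that neutral horizonless stars with a reflecting surface are also bald [3], and this was extended to other fields and to de Sitter asymptotics in [4].

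Charged reflecting objects behave differently. In the probe limit they support a scalar field of mass $m$ and charge $q$ at a discrete set of radii [5–7]. For Neumann stars of mass $M$ and charge $Q$, Peng [8] found such radii numerically and proved

$$
r_s\le M+\sqrt{M^2-Q^2+q^2Q^2/m^2}. \tag{1}
$$

The same bound holds for Dirichlet stars [7,9]. The nonlinear regime, which Hod proposed for study in [6], is less well understood. The closest result we know is Peng's bound $r_s\le\max\{2\sqrt3\,qQ/m,\,r_1,r_2,r_3\}$ for backreacting Dirichlet stars [10]. There the $r_i$ are radii beyond which the given solution is close to its asymptotic form. They depend on that solution and are not estimated.

In this work we obtain sharp bounds for the full Einstein–Maxwell–scalar system, with no restriction on the amplitude. For $q\le m$ the result is simple to state. At fixed ADM mass and total charge, the supremum of the radii of hairy stars with $n$ nodes is exactly the $n$th probe radius. For $q>m$ we prove the same upper bound with a coupling corrected for screening. We also show that the mass in these bounds has to be the ADM mass, by constructing hair around an arbitrary charged star.

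We use Bekenstein's integral identity [1], an analysis of the radial pressure in the spirit of [2], and Sturm comparison [11]. The main new step is a pair of estimates showing that the attractive effect of the hair on itself is outweighed by the change it makes in the radial part of the wave operator.

Section II introduces the model and recovers the neutral no hair theorem. We derive the bounds in part A of section III and construct hairy stars in part B. Section IV collects the results.

## II. The model and the no hair theorem for neutral stars

We set $G=1$, take $m,q>0$, and consider

$$
16\pi\mathcal L=\mathcal R-F^{\mu\nu}F_{\mu\nu}-2|\nabla\psi-iqA\psi|^2-2m^2|\psi|^2 . \tag{2}
$$

The scalar field $\psi(r)$ is real, $A=-\Phi(r)\,dt$, and

$$
ds^2=-N^2dt^2+\frac{dr^2}{g}+r^2d\Omega^2,\qquad N^2=\sigma^2g, \tag{3}
$$

with $g,\sigma>0$ for $r\ge r_s$. Let $\mathcal Q(r)$ be the charge inside the radius $r$, and put

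$$
H=r^2\sigma g,\qquad u=\frac{q\Phi}{N},\qquad W=N^2-\frac{q^2\Phi^2}{m^2}. \tag{4}
$$

Up to a factor $8\pi$, the scalar energy density and radial pressure are

$$
\rho=g\psi'^2+(u^2+m^2)\psi^2,\qquad p=g\psi'^2+(u^2-m^2)\psi^2 .
$$

The field equations are

$$
(rg)'=1-\frac{\mathcal Q^2}{r^2}-r^2\rho,\qquad \frac{\sigma'}{\sigma}=\frac{r(\rho+p)}{2g}, \tag{5}
$$

$$
\Phi'=-\frac{\sigma\mathcal Q}{r^2},\qquad \mathcal Q'=-\frac{q^2r^4\Phi\psi^2}{H}, \tag{6}
$$

$$
(H\psi')'=\frac{m^2r^4W}{H}\,\psi . \tag{7}
$$

At infinity we require $\sigma\to1$, $r(1-g)\to2M$, $\Phi\to0$ and $\psi\to0$. Equation (7) is a linear system for $(\psi,\sigma g\psi')$ whose matrix tends to a constant matrix with eigenvalues $\pm m$. By the Poincaré–Perron theorem [11], a nontrivial decaying solution has $\psi'/\psi\to-m$. Thus $\psi$, $\psi'$ and $\sigma-1$ decay exponentially, and $\mathcal Q$ tends to a total charge $Q$. Since $\rho+p\ge0$, we have $\sigma\le1$.

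At the surface we impose the Neumann condition $\psi'(r_s)=0$ or the Dirichlet condition $\psi(r_s)=0$. We define a mass function $\mathcal M(r)$ by $g=1-2\mathcal M/r+\mathcal Q^2/r^2$. The star's own mass and charge are $M_s=\mathcal M(r_s)$ and $Q_s=\mathcal Q(r_s)$. As in [7,8], we assume

$$
M_s\ge|Q_s|,\qquad r_s>M_s+\sqrt{M_s^2-Q_s^2}. \tag{8}
$$

In particular $r_s>|Q_s|$. In the probe limit $(M_s,Q_s)=(M,Q)$.

Multiplying (7) by $\psi$ and integrating gives

$$
-H\psi\psi'=P+\int_r^\infty H\psi'^2\,dr,\qquad P(r):=\int_r^\infty\frac{m^2r^4W\psi^2}{H}\,dr . \tag{9}
$$

From (6) we also have

$$
(\Phi\mathcal Q)'=-\frac{\sigma\mathcal Q^2}{r^2}-r^2\sigma u^2\psi^2\le0 . \tag{10}
$$

Suppose $\Phi\mathcal Q$ vanishes at one point. By (10), $\mathcal Q$ and $\Phi$ vanish beyond that point, and hence everywhere, because (6) is linear in them. Then $W>0$, and (9) at $r_s$ forces $\psi\equiv0$. In particular a star with $Q_s=0$ has no hair, as found in [3,8].

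## III. Nonlinear scalar condensation around charged stars

### A. Bounds for the radii of hairy stars

Let $\psi\not\equiv0$. By section II we may choose signs so that $\Phi,\mathcal Q>0$. Both functions then decrease, and $\Phi\le\mathcal Q/r$. Hence $-\mathcal Q'/\mathcal Q\le q^2r^3\psi^2/H$ is integrable, so $Q>0$. Since $\mathcal Q\le Q_s<r$,

$$
(\mathcal M-\mathcal Q)'=\tfrac12r^2\rho-(1-\mathcal Q/r)\,\mathcal Q'>0 .
$$

With (8), this gives

$$
0<Q\le\mathcal Q\le Q_s<r,\qquad \mathcal M\ge\mathcal Q,\qquad M>Q . \tag{11}
$$

We define an effective coupling $\alpha>0$ by

$$
\alpha^2=q^2Q^2+\max\{q^2-m^2,0\}\,(Q_s^2-Q^2). \tag{12}
$$

It equals $qQ$ when $q\le m$, and also in the probe limit. It never exceeds $qQ_s$.

**The linear problem.** Put

$$
\Delta=r^2-2Mr+Q^2,\qquad D=\Delta-\alpha^2/m^2,\qquad r_+=M+\sqrt{M^2-Q^2}.
$$

Let $\phi$ be the decaying solution on $r>r_+$ of

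$$
(\Delta\phi')'=\frac{m^2r^2D}{\Delta}\,\phi . \tag{13}
$$

For $\alpha=qQ$ this is the probe equation of [6–8]. The function $\Lambda=-\Delta\phi'/\phi$ behaves as $mr^2$ at infinity and satisfies

$$
\Delta\Lambda'=\Lambda^2-m^2r^2D . \tag{14}
$$

We claim that, away from the zeros of $\phi$,

$$
\Lambda'>mr . \tag{15}
$$

Write $x=r-M$, so that $0<x<r$ and $D<\Delta\le x^2$. At a point where $\Lambda'=mr$, equation (14) gives

$$
\Lambda^2=m^2r^2D+mr\Delta<(mr+\tfrac12)^2x^2 .
$$

Differentiating (14) and eliminating $D$, we find at that point

$$
\frac{\Delta(\Lambda''-m)}{2mr}=\Big[\Lambda-\big(mr+\tfrac12\big)x\Big]+\Big[\frac{\Delta}{2r}-\frac x2\Big]-\frac{\Lambda^2}{mr^2}<0 .
$$

So if $\Lambda'-mr\le0$ somewhere, it stays negative up to the next pole of $\Lambda$, or up to infinity. The first case is impossible because $\Lambda'\to+\infty$ at a pole. The second contradicts $\Lambda\sim mr^2$. This proves (15).

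Define a continuous angle $\vartheta$ by $\cot\vartheta=\Lambda$ and $\vartheta(\infty)=0$. Then

$$
-\Delta\vartheta'=\cos^2\vartheta-m^2r^2D\sin^2\vartheta .
$$

By (15), and directly at the zeros of $\phi$, we have $\vartheta'<0$. Also $\vartheta\to\infty$ as $r\to r_+$, since $D(r_+)<0$ and $1/\Delta$ is not integrable there. For each $n\ge0$ there is therefore a unique radius $R_n(M,Q,\alpha)$ with

$$
\vartheta(R_n)=\theta_n:=\begin{cases}(n+\frac12)\pi&\text{(Neumann)},\\ (n+1)\pi&\text{(Dirichlet)}.\end{cases} \tag{16}
$$

These are the linear resonant radii, $R_0>R_1>\dots\to r_+$.

**Positivity of the pressure.** We return to the nonlinear solution. From (5),

$$
k:=\frac{r^2(N^2)'}{2\sigma}=\sigma\Big(\mathcal M-\frac{\mathcal Q^2}{r}+\frac{r^3p}{2}\Big). \tag{17}
$$

By (11), $\mathcal M>\mathcal Q^2/r$. Hence

$$
W'=\frac{2\sigma}{r^2}\Big(k+\frac{q^2}{m^2}\Phi\mathcal Q\Big)>\sigma^2rp .
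$$

Since $N^2p=(H\psi')^2/r^4-m^2W\psi^2$, equation (7) gives

$$
(N^2p)'=-\frac{4(H\psi')^2}{r^5}-m^2W'\psi^2\le-\frac{m^2r\psi^2}{g}\,N^2p .
$$

Thus $N^2p\,\exp\int_{r_s}^r(m^2r\psi^2/g)\,dr$ is nonincreasing, and it tends to zero. We conclude that

$$
p\ge0,\qquad W'>0,\qquad W<1 . \tag{18}
$$

**Two estimates on the backreaction.** Both are expressed through the positive function

$$
B(r)=m^2\int_r^\infty\sigma r^2\psi^2\,dr .
$$

First, (5) and (11) give

$$
(H/r)'=\sigma\Big(1-\frac{\mathcal Q^2}{r^2}\Big)-m^2\sigma r^2\psi^2\le(\Delta/r+B)' .
$$

The difference $H/r-\Delta/r-B$ vanishes at infinity, so

$$
H\ge\Delta+rB . \tag{19}
$$

Next we bound $W$ from below. The $tt$ Ricci equation, which follows from (5)–(7), is

$$
k'=\frac{\sigma\mathcal Q^2}{r^2}+r^2\sigma(2u^2-m^2)\psi^2 . \tag{20}
$$

Adding (10) and using $k(\infty)=M$, we get $k+\Phi\mathcal Q=M+P$. Equivalently, $(N^2-\Phi^2)'=2\sigma(M+P)/r^2$. One more integration yields

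$$
W=1-2Mz+\Big(1-\frac{q^2}{m^2}\Big)\Phi^2-E, \tag{21}
$$

where

$$
z=\int_r^\infty\frac{\sigma}{r^2}\,dr,\qquad E=\int_r^\infty\frac{2\sigma P}{r^2}\,dr .
$$

We have $z\le1/r$ and $Qz\le\Phi\le Q_sz$. Put $\beta=Q^2-\alpha^2/m^2$. By (12), $\beta$ equals $(1-q^2/m^2)Q^2$ for $q\le m$ and $(1-q^2/m^2)Q_s^2$ for $q>m$. In both cases $(1-q^2/m^2)\Phi^2\ge\beta z^2$. The quadratic $1-2Mz+\beta z^2$ decreases on $0\le z\le1/r$, since $\beta z\le Q^2/r<M$. Therefore

$$
W\ge D/r^2-E . \tag{22}
$$

To control $E$, we show that for all $r\ge r_s$

$$
2P(r)\le mr^2\psi^2+2m\int_r^\infty s\,\psi(s)^2\,ds . \tag{23}
$$

Where $W>0$, (18) gives $H|\psi'|\ge mr^2\sqrt W|\psi|\ge mr^2W|\psi|$. So the integrand of $P$ is at most $mr^2|\psi\psi'|$, and this is trivially true where $W\le0$.

Let $r_*$ be the largest zero of $\psi\psi'$, which exists by the surface condition. For $r>r_*$ we have $\psi\psi'<0$, and an integration by parts gives (23). At $r_*$, equation (9) shows that $P(r_*)<0$, so $W$ is negative somewhere beyond $r_*$. Since $W$ increases, it is negative on $[r_s,r_*]$. Hence $P\le P(r_*)<0$ on that interval, and (23) holds there too.

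Because $\sigma$ is nondecreasing, (23) implies

$$
-E'=\frac{2\sigma P}{r^2}\le m\sigma\psi^2+\frac{2B}{mr^3}=-\Big(\frac{B}{mr^2}\Big)' .
$$

Thus $E\le B/(mr^2)$, and (22) becomes

$$
r^2W\ge D-B/m . \tag{24}
$$

**Comparison.** Estimates (19) and (24) pull in opposite directions, and (15) decides between them. For $r\ge r_s$ with $r>r_+$,

$$
H\Lambda'\ge(\Delta+rB)\Lambda'>\Lambda^2-m^2r^2D+mr^2B\ge\Lambda^2-m^2r^4W . \tag{25}
$$

Let $\Lambda_\psi=-H\psi'/\psi=\cot\theta$, with $\theta$ continuous and $\theta(\infty)=0$. By (7),

$$
H\Lambda_\psi'=\Lambda_\psi^2-m^2r^4W,\qquad -H\theta'=\cos^2\theta-m^2r^4W\sin^2\theta . \tag{26}
$$

For large $r$, the difference $w=\Lambda_\psi-\Lambda$ obeys $Hw'<(\Lambda_\psi+\Lambda)w$, and $(\Lambda_\psi+\Lambda)/H\to2m$. If $w\le0$ at a large radius, then $w\to-\infty$ exponentially, which contradicts $w=o(r^2)$. So $\theta<\vartheta$ near infinity.

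In terms of the angle, (25) reads

$$
-H\vartheta'>\cos^2\vartheta-m^2r^4W\sin^2\vartheta .
$$

This also holds at the zeros of $\phi$, because $H>\Delta$. At the largest radius where $\theta=\vartheta$ we would then have $(\vartheta-\theta)'<0$, although $\vartheta-\theta>0$ just beyond it. Hence $\theta<\vartheta$ throughout.

By (26), $\theta'<0$ at every zero of $\psi$. So if $\psi$ has $n$ zeros in $(r_s,\infty)$, the surface condition says $\theta(r_s)=\theta_n$. Either $r_s\le r_+<R_n$, or $\vartheta(r_s)>\theta_n$. We arrive at the main bound.

**Theorem 1.** *Every Neumann or Dirichlet star satisfying (8), whose fully backreacting hair has $n$ nodes, obeys*

$$
r_s<R_n(M,Q,\alpha). \tag{27}
$$

The Neumann bound also covers Robin surfaces $\psi'=h\psi$ with $h\ge0$, for which $\theta(r_s)\ge(n+\frac12)\pi$.

**An explicit form.** Let $d\tau=r\,dr/\Delta$ with $\tau=0$ at $R_n$. As in [7,8], put $\chi=\sqrt r\,\phi$. Then (13) becomes

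$$
\chi_{\tau\tau}=\Big[m^2D+\frac{(\sqrt r)_{\tau\tau}}{\sqrt r}\Big]\chi .
$$

The second term in the bracket is positive, since $(\sqrt r)_\tau=\Delta/(2r^{3/2})$ increases. The slope $D_\tau=2\Delta(1-M/r)$ also increases, so $D\ge D(R_n)+\kappa\tau$, where $\kappa$ is the slope at $R_n$. Moreover $\chi\chi_\tau\ge0$ at $\tau=0$. Multiplying by $\chi$ and integrating over any of its $n+1$ nodal intervals gives

$$
\int(\chi_\tau^2+m^2\kappa\tau\chi^2)\,d\tau<-m^2D(R_n)\int\chi^2d\tau .
$$

By the min–max principle, the $(n+1)$th eigenvalue of $-\partial_\tau^2+m^2\kappa\tau$ on the half line lies below $-m^2D(R_n)$. That eigenvalue is $c_n(m^2\kappa)^{2/3}$. Here $-c_n$ is the $(n+1)$th zero of $\mathrm{Ai}'$ for the Neumann condition, and of $\mathrm{Ai}$ for the Dirichlet condition. In particular $c_0\approx1.0188$ and $2.3381$, respectively.

Since $\Delta$ and $\Delta(1-M/r)$ increase on $r\ge r_+$, (27) implies that either $r_s<r_+$ or

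$$
m^2\Delta(r_s)+c_n\Big[2m^2\Delta(r_s)\Big(1-\frac M{r_s}\Big)\Big]^{2/3}<\alpha^2 . \tag{28}
$$

Dropping the Airy term leaves

$$
r_s<M+\sqrt{M^2-Q^2+\alpha^2/m^2}. \tag{29}
$$

This is the nonlinear version of (1). For $q\le m$ it has exactly the form (1) and implies $r_s<2M$. For $q>m$ it is (1) with $Q$ replaced by $Q_s$.

Inequality (28) is stronger than (1) already in the probe limit. For the parameters $m=1$, $q=2$, $Q=4$, $M=5$ of [8], the bound (1) gives $r_s\le13.544$. Substitution in (28) gives $r_s<12.6$, while the largest Neumann radius reported in [8] is $12.440$.

### B. Nonlinear scalar configurations supported by charged stars

**Solutions near infinity.** Write $\psi=\epsilon f$, $v_\pm=mf\pm\sigma gf'$ and $Z=(\tfrac12r(1-g),\sigma,\Phi,\mathcal Q)$. Equations (5)–(7) take the form

$$
Z'=r^{-2}X(Z)+\epsilon^2r^2Y(1/r,Z,v),\qquad v_\pm'=\pm mv_\pm+\big(K(1/r,Z)v\big)_\pm .
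$$

The functions $X,Y,K$ are smooth near $1/r=0$, $Z=Z_\infty:=(M,1,0,Q)$. Also $Y$ is quadratic in $v$, and $K(0,Z_\infty)=0$. On $[r_0,\infty)$ we solve

$$
\begin{aligned}
Z&=Z_\infty-\int_r^\infty(s^{-2}X+\epsilon^2s^2Y)\,ds,\\
v_+&=-\int_r^\infty e^{m(r-s)}(Kv)_+\,ds,\\
v_-&=e^{-m(r-r_0)}+\int_{r_0}^re^{-m(r-s)}(Kv)_-\,ds
\end{aligned} \tag{30}
$$

on the set where $\sup|Z-Z_\infty|\le\delta$ and $\|v\|:=\sup e^{m(r-r_0)/2}|v|\le2$.

The first integral has size and Lipschitz constants $O(1/r_0+\epsilon^2r_0^2)$. The other two have size and Lipschitz constant in $v$ of order $\delta+1/r_0$, and Lipschitz constant $O(1)$ in $Z$. We choose $C_1$ large and $\delta$ small, then $r_0$ large, and finally $\epsilon$ small. Then (30) is a contraction in the norm $C_1\sup|Z|+\|v\|$, uniformly for $(M,Q,q)$ in compact sets.

This gives solutions with ADM mass $M$ and total charge $Q$ that depend continuously on $(M,Q,q,\epsilon)$, including at $\epsilon=0$. At $\epsilon=0$ the background is Reissner–Nordström, and $f$ is a nontrivial decaying solution of (13) with $\alpha=qQ$.

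We have $W>0$ on $[r_0,\infty)$, so (9) gives $0<\theta(r_0)<\pi/2$. Hence $\theta$ is also continuous in the parameters, and it equals $\vartheta$ at $\epsilon=0$. For $M>Q>0$ and any $\bar r>r_+$, continuous dependence extends these solutions to $[\bar r,\infty)$ when $\epsilon$ is small.

**Sharpness.** Fix $M>Q>0$ and $n$. Since $\vartheta'(R_n)<0$, the equation $\theta(r_s)=\theta_n$ has a continuous solution $r_s(\epsilon)$ with $r_s(0)=R_n(M,Q,qQ)$. For small $\epsilon>0$, placing the surface at $r_s(\epsilon)$ gives an exact hairy star with $n$ nodes. As $\epsilon\to0$ we have $M_s\to M$, $Q_s\to Q$ and $\alpha\to qQ$, so (8) holds for small $\epsilon$. Together with Theorem 1, this proves the following.

**Theorem 2.** *For all $m,q>0$, $M>Q>0$ and $n\ge0$, there are hairy stars satisfying (8), with ADM mass $M$, total charge $Q$ and $n$ nodes, for which $r_s/R_n(M,Q,\alpha)\to1$. If $q\le m$, the supremum of the radii of all such stars is exactly $R_n(M,Q,qQ)$. It is not attained, and the radii fill an interval immediately below it.*

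**Stars of arbitrary size.** We now prescribe the star itself. Fix $r_s$, $M_s$ and $Q_s>0$ obeying (8), and let $g_s=1-2M_s/r_s+Q_s^2/r_s^2>0$. We look for hair concentrated in a thin layer near the would-be horizon of the exterior. Similar layers occur for self-gravitating fluids [12].

Label the solutions of (30) by $(a,Q,\epsilon)$, where $a=r_+$, so that $M=(a^2+Q^2)/2a$. Let $(a,Q)$ range over the square $|a-r_s|\le d$, $|Q-Q_s|\le d$. Introduce the inward coordinate $dy=-dr/H$, with $y=0$ at $r=a+\eta$. Here $d$ and $\eta$ are small. Put

$$
b=H/r=rN\sqrt g,\qquad V=r^4(q^2\Phi^2-m^2N^2),\qquad T=f_y^2+Vf^2 .
$$

Equations (6), (7), (17), (20) and (26) give

$$
\begin{gathered}
r_y=-rb,\qquad N_y=-kN,\qquad \Phi_y=N^2\mathcal Q,\qquad \mathcal Q_y=q^2r^4\Phi\psi^2,\\
k_y=-N^2\mathcal Q^2-r^4(2q^2\Phi^2-m^2N^2)\psi^2,\\
T_y=V_yf^2,\qquad \theta_y=\cos^2\theta+V\sin^2\theta,\\
b(b+2k)=N^2(r^2-\mathcal Q^2)+\epsilon^2T .
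\end{gathered} \tag{31}
$$

Let $U=(r,\Phi,\mathcal Q,k)$. On the Reissner–Nordström horizon it takes the value

$$
U_+=\Big(a,\ \frac Qa,\ Q,\ \frac{a^2-Q^2}{2a}\Big).
$$

For small $d$, all $U$ within distance $d$ of these values lie in a compact subset of $\{r>\mathcal Q>0,\ \Phi>0,\ k>0\}$. Below, $c$ and $C$ are positive constants independent of $\eta,\epsilon,n$, while $c_\eta$ and $C_\eta$ may depend on $\eta$.

For small $\epsilon$, the data at $y=0$ satisfy

$$
|U-U_+|+N^2\le C\eta,\qquad c_\eta\le T\le C_\eta,\qquad 0<\theta\le C_\eta .
$$

Take $n$ large and $0\le\epsilon\le1/n$. As long as $|U-U_+|\le d$ and $|\ln(T/T(0))|\le1$, the function $N$ decreases and $c\le V\le C$. With $S=N^2+\epsilon^2T$, equations (31) then imply

$$
\begin{gathered}
cS\le b\le CS,\qquad |U_y|+|(\ln T)_y|\le CS,\\
N(0)e^{-Cy}\le N\le N(0)e^{-cy},\qquad c\le\theta_y\le C .
\end{gathered} \tag{32}
$$

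In particular $\sqrt g=b/(rN)$ and $\sigma=N/\sqrt g$ stay finite and positive on bounded intervals of $y$, so the solution can be continued. For $y\le Cn$, integrating (32) gives

$$
|U-U_+|+|\ln(T/T(0))|\le C\eta+C_\eta/n . \tag{33}
$$

We fix $\eta$ small and then take $n$ large, so that the right side is less than $\min\{d,1\}$. The assumed bounds then persist. The angle $\theta$ reaches $\theta_n$ at a unique $y_n\in[cn,Cn]$, which depends continuously on $(a,Q,\epsilon)$.

Consider the three continuous functions

$$
r(y_n)-r_s,\qquad \mathcal Q(y_n)-Q_s,\qquad g(y_n)-g_s
$$

on the box formed by the square and $0\le\epsilon\le1/n$. By (33), the first has opposite signs on the faces $a=r_s\pm d$, and the second has opposite signs on the faces $Q=Q_s\pm d$. On the face $\epsilon=0$,

$$
g(y_n)=N^2\le Ce^{-cn}<g_s .
$$

On the face $\epsilon=1/n$,

$$
\sqrt{g(y_n)}=\frac{b}{rN}\ge c_\eta\,n^{-2}e^{cn}>\sqrt{g_s}.
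$$

The Poincaré–Miranda theorem [13] states that continuous functions on a box, each with opposite signs on its own pair of opposite faces, have a common zero. This zero has $\epsilon>0$. It gives a hairy solution with $n$ nodes and exactly the prescribed $r_s$, $Q_s$ and $M_s$. Since $d$ can be taken arbitrarily small, we obtain the last result.

**Theorem 3.** *Let $m,q>0$. Every Neumann or Dirichlet star satisfying (8) with $Q_s\ne0$ supports fully backreacting hair with $n$ nodes for all sufficiently large $n$. The solutions can be chosen so that $Q\to Q_s$ and $M\to(r_s^2+Q_s^2)/2r_s$ as $n\to\infty$.*

These solutions are consistent with Theorem 1, because the hair raises the ADM mass until $r_+$ is close to $r_s$. They also show that the unspecified radii in the bound of [10] cannot all be controlled by $M_s$, $Q_s$, $m$ and $q$.

## IV. Conclusions

We treated static spherical scalar hair around charged reflecting stars in the full Einstein–Maxwell–scalar theory. Hair with $n$ nodes requires $r_s<R_n(M,Q,\alpha)$, where $M$ and $Q$ are measured at infinity and $\alpha$ is given by (12). The explicit consequence (28) strengthens the bound of [8] and holds at any amplitude.

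For $q\le m$, the probe radii are the exact suprema of the nonlinear radii, and every hairy star has $r_s<2M$. In this range the nonlinear radii are not discrete. For $q>m$ the bound also involves the star's own charge. It is approached by weak hair, and we have not determined whether it is optimal at a fixed ratio $Q_s/Q>1$.

If only the star's own radius, mass and charge are fixed, there is no upper bound: such a star supports static hair if and only if it is charged. We have not studied the stability of these configurations.
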